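\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\Gbar{\bar{G}}
\def\Ubar{\bar{U}}
\def\Tbar{\bar{T}}
\def\xt{\tilde{x}}
\def\htil{\tilde{h}}
\def\sset{\subseteq}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Congruence subgroups of Kac--Moody groups]{The congruence
subgroup problem for simply laced Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac--Moody groups over $\Z$, such as $E_{10}(\Z)$, have principal
congruence subgroups just as Chevalley groups do. We solve their
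congruence subgroup problem for every connected simply laced diagram
not of finite type, over $\Z$ and over all rings of $S$-integers.
If $q$ is squarefree, the root elements of level $q$ normally
generate the principal congruence subgroup of level $q$. Otherwise
their normal closure contains no principal congruence subgroup at all.
The congruence kernel is infinite, and for indefinite diagrams it is
not central. We also show that these groups have uncountably many
normal subgroups, and that the congruence quotient of level $q$ is
finitely presented exactly when $q$ is squarefree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-introduction}

\noindent
For $n\geq3$, the kernel of $\SL_n(\Z)\to\SL_n(\Z/q)$ is the normal
closure of the elementary matrices that it contains \cite{BLS},
\cite{Mennicke}. This fact solves the congruence subgroup problem for
$\SL_n(\Z)$. Bass--Milnor--Serre \cite{BMS} and Matsumoto
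\cite{Matsumoto} extended it to simply connected Chevalley groups of
rank${}\geq2$ over rings of $S$-integers, where it holds up to a finite
group of roots of unity. Kac--Moody groups also have integral forms
and congruence subgroups, so the same problem arises for them. As far
as we know, it has not been solved for any diagram of indefinite type.
In this paper we solve it for all simply laced diagrams. These include
$E_{10}$, whose group over $\Z$ is conjectured to be a duality group in
string theory \cite{Hull-Townsend}.

Throughout, $A$ is a connected {\it simply laced\/} Dynkin diagram,
that is, a finite connected graph without loops or multiple edges. We
assume that it is not of finite type, and write $I$ for its set of
nodes. Let $\g$ be the derived Kac--Moody algebra over $\Q$, with
Chevalley generators $e_i,f_i$, and let $\UU_\Z$ be Tits' integral form
of its enveloping algebra \cite{Tits}. Let $v_i$ be a highest weight
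vector of the $i$th fundamental module, and set
$$
M:=(\g\cap\UU_\Z)\oplus\bigoplus_{i\in I}\UU_\Z v_i.
$$
For each real root $\alpha$ we fix a generator $e_\alpha$ of
$\g_\alpha\cap\UU_\Z$. If $R$ is a commutative ring and $a\in R$, then
$x_\alpha(a):=\sum_m a^m(e_\alpha^m/m!)$ is an automorphism of
$M\otimes R$. We write $G(R)$ for the group generated by these {\it
root elements}. This is the representation-theoretic construction of
Kac--Moody groups; compare \cite{CLM}. Over a field it gives Tits'
simply connected Kac--Moody group.

Now let $\OO$ be the ring of $S$-integers in a global field, where $S$
is a nonempty finite set of places containing the archimedean ones.
Set $\Gamma:=G(\OO)$. A nonzero ideal $\q$ of $\OO$ determines two
normal subgroups. The {\it principal congruence subgroup\/}
$\Gamma(\q)$ is the kernel of $\Gamma\to G(\OO/\q)$. It contains the
{\it elementary congruence subgroup\/} $\Delta(\q)$, which is the normal
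closure of the $x_\alpha(a)$ with $a\in\q$. The congruence subgroup
problem asks whether every $\Delta(\q)$ contains some $\Gamma(\fr)$.
The {\it congruence kernel\/} is
$$
C:=\varprojlim\Gamma(\q)/\Delta(\q)
\ \sset\ \varprojlim\Gamma/\Delta(\q).
$$
For Chevalley groups of rank${}\geq2$ this agrees with the formulation
in terms of finite-index subgroups. That formulation is not suitable
here, since the proper congruence subgroups have infinite index. We
call $\q$ {\it squarefree\/} if it is a product of distinct primes.

\begin{theorem}[Congruence subgroup problem]
\label{thm-csp}
Let $\q$ be a nonzero ideal of $\OO$.
\begin{enumerate}
\item[(a)] If $\q$ is squarefree then $\Delta(\q)=\Gamma(\q)$.
\item[(b)] Otherwise $\Delta(\q)$ contains no principal congruence
subgroup. In fact every $\Gamma(\fr)$ has infinite image in
$\Gamma/\Delta(\q)$.
\item[(c)] The congruence kernel $C$ is infinite. If $A$ is not affine
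then $C$ is not central.
\end{enumerate}
\end{theorem}

Arithmetic groups of higher rank have only countably many normal
subgroups. So the next result shows how far $\Gamma$ is from behaving
like one of them.

\begin{theorem}[Non-congruence normal subgroups]
\label{thm-normal}
For every nonzero prime $\p$ of $\OO$, there are $2^{\aleph_0}$ normal
subgroups of $\Gamma$ that lie between $\Delta(\p^2)$ and
$\Gamma(\p^2)$ and contain no principal congruence subgroup.
\end{theorem}

Over a finite field, $G$ is finitely presented by a theorem of
Abramenko and M\"uhlherr \cite{AM}. Over any finite ring, the group
that Tits defined by generators and relations is also finitely
presented; see \cite{Allcock-amalgams}, and \cite{Allcock-affine},
\cite{AC} for the affine and hyperbolic cases. The congruence quotients
of $\Gamma$ behave differently:

\begin{theorem}[Presentation of congruence quotients]
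\label{thm-fp}
The group $G(\OO/\q)=\Gamma/\Gamma(\q)$ is finitely presented if and
only if $\q$ is squarefree.
\end{theorem}

A finitely generated group has only countably many homomorphisms to a
given countable group. Since $G(\Z)$ is finitely generated, the case
$\OO=\Z$ of these theorems gives the following.

\begin{corollary}[The groups $E_n(\Z)$]
\label{cor-Z}
For $n\geq9$, the group $E_n(\Z)$ does not have the congruence subgroup
property, and has $2^{\aleph_0}$ pairwise non-isomorphic quotients.
Its reduction modulo a positive integer $q$ is finitely presented if
and only if $q$ is squarefree. \qed
\end{corollary}

The assertions about squarefree levels follow quickly from known
presentations over fields. The substance of the theorems lies at the
other levels. The closest earlier result concerns
$\SL_n(\Z[t])$, a relative of the affine groups. Kassabov and Nikolov
\cite{KN} showed that its profinite congruence kernel is infinite, by
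using $K_2$ of non-reduced rings. They also deduced that its congruence
completion is not finitely presented as a profinite group. The affine
case of theorem~\ref{thm-csp}(b) is essentially the same phenomenon, and
we too obtain our elements from $K_2$. For Chevalley groups over
noetherian rings, the profinite congruence kernel is central under mild
hypotheses \cite{RR}, in contrast to theorem~\ref{thm-csp}(c).

In indefinite type, the nearest work compares Tits' presentation with
more concrete models of the group. Carbone and Wagner \cite{CW} study
this over $\Z$. Marquis and M\"uhlherr \cite{MM} prove that the
presentation is correct over valuation rings, for $2$-spherical
diagrams with mild restrictions; see also \cite{Corveleyn}. By
theorem~\ref{thm-fp}, no finite set of additional relations turns it
into a presentation of $G(\Z/p^2)$. (The ``congruence kernel'' of
\cite{CR} is a different object, which compares completions of a
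Kac--Moody group over a finite field.)

\medskip
Our proofs begin with an affine subdiagram of $A$. In its loop group,
the Dennis--Stein symbols \cite{DS} give elements of arbitrarily deep
congruence subgroups. We must show that these survive in the much
larger group $\Gamma/\Delta(\p^2)$, which does not come with a map to
the loop group. Its positive unipotent subgroup does have such a map,
and a triangular decomposition of the elementary congruence subgroups
lets us work there. Theorems \ref{thm-normal} and~\ref{thm-fp} need a
general position argument as well, to control conjugation by the rest
of the group. We make no claims about diagrams with multiple bonds.
Some of them have no affine subdiagram, and our construction does not
apply to those.

\section{Elementary congruence subgroups}
\label{sec-elementary}

\noindent
In this section we recall the facts we need about $G$, prove
theorem~\ref{thm-csp}(a), and establish the triangular decomposition
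(lemma~\ref{lem-triangular}).

We write $\Phi$ for the set of real roots and $\alpha_i$ for the simple
ones. The Cartan matrix defines an inner product on the root lattice,
with $\alpha\cdot\alpha=2$ for all $\alpha\in\Phi$. The root lattice
grades $M$, with the $v_i$ in degree~$0$. We choose signs so that
$e_{\alpha_i}=e_i$ and $[e_\alpha,e_{-\alpha}]$ is the coroot of
$\alpha$. We abbreviate $x_{\pm\alpha_i}$ to $x_{\pm i}$, and for a
unit $a$ we set
$$
s_i(a):=x_i(a)x_{-i}(-1/a)x_i(a),\qquad h_i(a):=s_i(a)s_i(-1).
$$
Conjugation by $s_i(1)$ permutes the root groups as the reflection in
$\alpha_i$ permutes the roots, changing parameters only by signs.
Conjugation by $h_i(a)$ sends $x_\alpha(b)$ to
$x_\alpha(a^{\alpha_i\cdot\alpha}b)$. Over any ring we have
\begin{align}
\label{eq-add}
x_\alpha(a)x_\alpha(b)&=x_\alpha(a+b),\\
\label{eq-comm}
[x_\alpha(a),x_\beta(b)]&=
\begin{cases}
x_{\alpha+\beta}(\pm ab)&\text{if $\alpha\cdot\beta=-1$,}\\
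1&\text{if $\alpha\cdot\beta\geq0$,}
\end{cases}\\
\label{eq-torus}
h_i(a)h_i(b)&=h_i(ab),
\end{align}
where the sign is the one in $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$.
The pairs with $\alpha\cdot\beta\geq-1$ are exactly the prenilpotent
pairs; compare \cite[\S2]{AC}.

Over a field $F$, the relations \eqref{eq-add}--\eqref{eq-torus} define
Tits' simply connected Kac--Moody group. (His other relations are
redundant for our diagrams; see \cite[Remark ${\rm a}_4$, p.~550]{Tits}
and \cite[\S3]{Allcock-affine}.) Write $U^\pm(F)$ for the subgroups
generated by the positive and negative root groups, $T(F)$ for the one
generated by the $h_i(a)$, and $B^\pm:=T(F)U^\pm(F)$. We use the
following standard facts \cite{Tits}, \cite[Ch.~8]{AB}.
\begin{enumerate}
\item[(F1)] The $B^\pm$ are the Borel subgroups of a twin $BN$-pair.
In particular there are Bruhat and Birkhoff decompositions,
multiplication is injective on $U^+(F)\times T(F)\times U^-(F)$, and a
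normal subgroup contained in $B^+$ lies in $T(F)$.
\item[(F2)] $U^+(F)$ is presented by the $x_\alpha(a)$ with $\alpha>0$,
subject to those relations \eqref{eq-add} and \eqref{eq-comm} that
involve only positive roots.
\end{enumerate}
Tits' group acts faithfully on $M\otimes F$, so it equals $G(F)$.
Indeed, an element fixing every $v_i$ lies in $B^+$ by the Bruhat
decomposition. So the kernel of the action lies in $T(F)$, and $T(F)$
acts faithfully on the span of the $v_i$. Note also that
$G(R)\sset G(F)$ for every subring $R$ of $F$.

\begin{proof}[Proof of theorem~\ref{thm-csp}(a)]
Write $\OO/\q$ as a product of finite fields $k_\nu$. In
$\Gamma/\Delta(\q)$ the element $x_\alpha(a)$ depends only on $a$ modulo
$\q$. Let $G_\nu$ be the subgroup generated by the $x_{\pm i}(a)$ with
$a\in k_\nu$. Together these subgroups generate $\Gamma/\Delta(\q)$.

We claim that they commute with each other. Suppose $a\in k_\nu$ and
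$b\in k_\mu$ with $\mu\neq\nu$, so that $ab=0$. By \eqref{eq-comm} it
is enough to treat $x_i(a)$ and $x_{-i}(b)$. As in \cite{AC}, we split
one of the roots as a sum of two others. If $j$ is joined to $i$, then
$x_i(a)$ is a commutator of elements of
$x_{\alpha_i+\alpha_j}(k_\nu)$ and $x_{-j}(k_\nu)$. Both
$\alpha_i+\alpha_j$ and $-\alpha_j$ have inner product $-1$ with
$-\alpha_i$. So these elements commute with $x_{-i}(b)$, proving the
claim.

It follows that $G_\nu$ is normal, and hence contains every
$x_\alpha(k_\nu)$. These elements satisfy \eqref{eq-add} and
\eqref{eq-comm} over $k_\nu$. They also satisfy \eqref{eq-torus},
because every node lies in an $A_2$ subdiagram, and the Steinberg group
of type $A_2$ over a finite field is $\SL_3$ \cite[\S6]{Steinberg}. So
we have surjections
$$
\prod_\nu G(k_\nu)\to\Gamma/\Delta(\q)\to G(\OO/\q)=\prod_\nu G(k_\nu).
$$
Their composition is the identity, so $\Delta(\q)=\Gamma(\q)$.
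\end{proof}

For the rest of this section, $V$ is a local domain and $\fa$ is a
proper ideal of it. In $G(V)$, let $U^\pm$ be generated by the
$x_{\pm i}(V)$, and let $T$ be generated by the $h_i(V^\times)$. For
each node $i$, let $G_i$ be generated by $x_i(V)$ and $x_{-i}(V)$. It is
the image of the usual homomorphism from $\SL_2(V)$. For $j\neq i$ set
$$
P_{ij}:=
\begin{cases}
x_j(V)\,x_{\alpha_i+\alpha_j}(V)&\text{if $j$ is joined to $i$,}\\
x_j(V)&\text{otherwise.}
\end{cases}
$$
By \eqref{eq-comm}, $P_{ij}$ is a copy of $V^2$ or $V$, on which $G_i$
acts by the standard or the trivial representation. So the group
$Q_i^+$ generated by all the $P_{ij}$, $j\neq i$, is normalized by
$G_i$ and $T$. Also $U^+=Q_i^+x_i(V)$. The $x_i(V)$ factor of
$g\in U^+$ is given by the coefficient of $v_i$ in $gf_iv_i$. We define
$Q_i^-$ in the same way. The $x_{-i}(V)$ factor of $g\in U^-$ is given
by the coefficient of $f_iv_i$ in $gv_i$.

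The group $U^+$ contains $x_\beta(V)$ for every positive real root
$\beta$. To see this by induction on height, suppose $\beta$ is not
simple. Then it is the reflection in some $\alpha_i$ of a lower
positive root $\beta'\neq\alpha_i$. The elements of $x_{\beta'}(V)$ lie
in $U^+$ and fix $f_iv_i$. So they lie in $Q_i^+$, which is normalized
by $s_i(1)$.

Let $U^\pm(\fa)$ be the normal closure in $U^\pm$ of the
$x_{\pm i}(\fa)$, and let $T(\fa)$ be generated by the $h_i(1+\fa)$.
Let $\Delta(V,\fa)$ be the normal closure in $G(V)$ of the
$x_\alpha(\fa)$. The next lemma is modeled on Stein's decomposition of
relative Steinberg groups \cite[\S2]{Stein}. Marquis and M\"uhlherr
\cite[\S\S4--5]{MM} prove a related decomposition for the kernel of
reduction to the residue field, as well as the generation statement of
the previous paragraph.

\begin{lemma}
\label{lem-triangular}
We have $\Delta(V,\fa)=U^+(\fa)\,T(\fa)\,U^-(\fa)$. Consequently
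$U^+\cap\Delta(V,\fa)=U^+(\fa)$, and the images of $U^+$ and $TU^-$ in
$G(V)/\Delta(V,\fa)$ meet trivially.
\end{lemma}

\begin{proof}
Write $X$ for the product set, and fix $i$. Let $Q_i^+(\fa)$ be the
normal closure in $Q_i^+$ of the submodules $\fa P_{ij}$. It is
normalized by $G_i$, and $x_i(\fa)$ acts trivially on
$Q_i^+/Q_i^+(\fa)$. Therefore $Q_i^+(\fa)x_i(\fa)$ is normal in $U^+$.
It contains every $x_j(\fa)$, and it lies in $U^+(\fa)$ because
$x_{\alpha_i+\alpha_j}(\fa)=[x_i(1),x_j(\fa)]$. So it equals
$U^+(\fa)$. The same argument applies to $U^-(\fa)$, giving
$$
X=Q_i^+(\fa)\cdot\bigl(x_i(\fa)T(\fa)x_{-i}(\fa)\bigr)\cdot Q_i^-(\fa).
$$
Since $V$ is local, the middle factor is $G_i(\fa)T(\fa)$, where
$G_i(\fa)$ is the image of the level $\fa$ congruence subgroup of
$\SL_2(V)$. This factor is normalized by $G_i$, because $T(\fa)$ acts
trivially on $G_i/G_i(\fa)$. So $X$ is invariant under conjugation by
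every $G_i$, and hence by $G(V)$.

Clearly $X$ is invariant under left multiplication by each $x_i(\fa)$.
It is therefore invariant under left multiplication by their
conjugates, which generate $\Delta(V,\fa)$. Since $1\in X$, we get
$\Delta(V,\fa)\sset X$. For the opposite inclusion we only need
$T(\fa)\sset\Delta(V,\fa)$. This follows by taking $a=1$ and $b\in\fa$
in the identity
\begin{equation}
\label{eq-SL2}
\begin{pmatrix}1&0\\-bz&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}1&-az\\0&1\end{pmatrix}
=\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix},
\end{equation}
where $z=(1+ab)^{-1}$. The last assertions of the lemma follow from the
injectivity in (F1), applied to the fraction field of $V$.
\end{proof}

\section{Elements of the congruence kernel}
\label{sec-kernel}

\noindent
We will write down elements of $C$, and then prove them nontrivial by
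means of a homomorphism to a central extension of a Chevalley group
(theorem~\ref{thm-rho}).

The diagram $A$ has an affine subdiagram $J$. If $A$ has cycles then we
take a shortest one. Otherwise $A$ is a tree not of type $ADE$, so it
contains some $\widetilde D_n$ or $\widetilde E_n$. We fix $J$ from now
on. The real roots supported on $J$ form the set
$$
\Phi_J=\{\beta+m\delta:\beta\in\Phi_0,\ m\in\Z\},
$$
where $\delta$ is the null root and $\Phi_0$ is an $ADE$ root system of
rank${}\geq2$. Modulo its center, the subalgebra $\g_J$ of $\g$ is a
loop algebra $\g_0[t^{\pm1}]$. We may choose signs so that
$e_{\beta+m\delta}$ corresponds to $e_\beta t^m$. For a Laurent
polynomial $f=\sum a_mt^m$ over a ring $R$, set
$$
X_\beta(f):=\prod_m x_{\beta+m\delta}(a_m)\in G(R).
$$
By \eqref{eq-add} and \eqref{eq-comm}, these elements satisfy the
Steinberg relations of type $\Phi_0$ over $R[t^{\pm1}]$.

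Fix a simple root $\alpha$ of $\Phi_0$. For $a,z\in R[t]$ and
$b\in tR[t]$, we copy the left side of \eqref{eq-SL2}:
$$
y(a,b;z):=X_{-\alpha}(-bz)\,X_\alpha(a)\,X_{-\alpha}(b)\,X_\alpha(-az).
$$
This word involves only positive roots of $\Phi$. For $c\in R$ and
$n\geq2$ we set
$$
u_n(c;z):=y(t,ct^{n-1};z)\,y(1,ct^n;z)^{-1}.
$$
Now suppose that $\fr$ is a nonzero ideal of $\OO$, and that $c\in\OO$
is nilpotent modulo $\fr$. Then we may choose $z$ inverse to $1+ct^n$
modulo $\fr$. The class of $u_n(c;z)$ in $\Gamma/\Delta(\fr)$ depends
only on $c$ modulo $\fr$, and we call it $u_n(c)$.

\begin{lemma}
\label{lem-deep}
The class $u_n(c)$ lies in $\Gamma(\fr)/\Delta(\fr)$.
\end{lemma}

\begin{proof}
Set $z_m:=\sum_{j<m}(-ct^n)^j$, so that $u_n(c;z_m)$ represents $u_n(c)$
for all large $m$. Fix a homogeneous $v\in M$ and an integer $d>0$. It
suffices to show that if $m>d$, then $u_n(c;z_m)$ fixes $v$ modulo terms
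whose height exceeds that of $v$ by at least $d$. This is a family of
polynomial identities in $c$ with integer coefficients, so we may prove
it for $c\in\Q$.

Let $\n^+$ be the positive part of $\g$, and let $W$ be the quotient of
the $\n^+$-module generated by $v$ by the terms just mentioned. It is
finite dimensional. The positive root vectors $e_{\pm\alpha+j\delta}$
generate a copy of the Lie algebra of matrices in
$\mathfrak{sl}_2(\Q[t])$ that are strictly upper triangular at $t=0$.
It acts nilpotently on $W$, and the matrices divisible by $t^{d+1}$ act
as zero. So the action of our root elements on $W$ factors through the
corresponding unipotent subgroup of $\SL_2(\Q[t]/t^{d+1})$. Modulo
$t^{d+1}$, the polynomial $z_m$ is inverse to $1+ct^n$. By
\eqref{eq-SL2}, both $y$'s in $u_n(c;z_m)$ then have the same image in
this unipotent group.
\end{proof}

From now on we fix a nonzero prime $\p$ of $\OO$ and an element
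$\pi\in\p-\p^2$. Let $V$ be the completed maximal unramified extension
of the $\p$-adic completion of $\OO$. It is a discrete valuation ring
with uniformizer $\pi$, whose residue field $k$ is algebraically closed
of characteristic $p>0$. A bar over a ring element indicates reduction
modulo $\pi$. We use the notation of section~\ref{sec-elementary} for
this $V$, and define
$$
\Gbar:=G(V)/\Delta(V,\pi^2V).
$$
We write $\Ubar^\pm$ and $\Tbar$ for the images of $U^\pm$ and $T$.
There is a natural homomorphism $\Gamma/\Delta(\p^2)\to\Gbar$. For
$a\in V[t]$ and $f\in tV[t]$, let $y(a,\pi f)\in\Ubar^+$ be the class of
$y(a,\pi f;1-\pi af)$. Then $u_n(\pi)$ maps to
$$
u_n:=y(t,\pi t^{n-1})\,y(1,\pi t^n)^{-1}\in\Ubar^+.
$$

\begin{theorem}
\label{thm-rho}
There are a group $H$, an embedding $\iota$ of the additive group
$k(t)\,dt$ into the center of $H$, and a homomorphism
$\rho:\Ubar^+\to H$, with the following properties.
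\begin{enumerate}
\item[(a)] $\rho$ kills $x_\gamma(V)$ for every positive real root
$\gamma\notin\Phi_J$.
\item[(b)] If $a_1f_1=a_2f_2$, then
$$
\rho\bigl(y(a_1,\pi f_1)\,y(a_2,\pi f_2)^{-1}\bigr)
=\iota(\bar f_2\,d\bar a_2-\bar f_1\,d\bar a_1).
$$
\end{enumerate}
In particular $\rho(u_n)=\iota(-t^{n-1}dt)$.
\end{theorem}

\begin{proof}[Proof of theorem~\ref{thm-csp}(b) and (c), given
theorem~\ref{thm-rho}]
Let $c$ be the element of the profinite completion of $\OO$ whose
$\p$-component is $\pi$ and whose other components are $0$. It is
nilpotent modulo every nonzero ideal $\fr$. By lemma~\ref{lem-deep}, the
classes $u_n(c)\in\Gamma/\Delta(\fr)$ form an element of $C$. If
$\fr\sset\p^2$ then $u_n(c)$ maps to $u_n\in\Gbar$. Since every nonzero
ideal contains such an $\fr$, we have shown:
\begin{equation}
\label{eq-every-level}
\text{the image in $\Gbar$ of every $\Gamma(\fr)$ contains all the
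$u_n$.}
\end{equation}
The $u_n$ are distinct by theorem~\ref{thm-rho}, so $C$ is infinite. If
$\q$ is not squarefree then we may choose $\p$ with $\q\sset\p^2$. Then
$\Delta(\q)$ maps trivially to $\Gbar$, and (b) follows from
\eqref{eq-every-level}.

If $A$ is not affine then some node $j\notin J$ is joined to $J$. We
will show that $s:=s_j(1)$ does not commute with $u_n$. Consider a factor
$x_\gamma(a)$ of the word defining $u_n$. If $\gamma\cdot\alpha_j=0$
then it commutes with $s$. Otherwise its conjugate by $s$ belongs to a
positive root outside $\Phi_J$, and is killed by $\rho$. The second case
holds whenever the support of $\gamma$ is all of $J$. So the first case
can hold only for $\gamma=\alpha$ or $\gamma=\delta-\alpha$. It cannot
hold for both, because $\delta\cdot\alpha_j<0$. Therefore the surviving
factors lie in a single root group. Their parameters sum to zero within
each of the two $y$'s, since $z\equiv1$ modulo $t^2$. Hence
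$\rho(su_ns^{-1})=1\neq\rho(u_n)$, and $C$ is not central.
\end{proof}

To construct $H$, let $\Lambda$ be the completion of the localization of
$V[t]$ at the prime $(\pi)$. It is a discrete valuation ring with
residue field $k(t)$. We write $E$ for its fraction field.

\begin{lemma}
\label{lem-symbol}
There are an abelian group $Y$, an embedding $\iota:k(t)\,dt\to Y$ and a
homomorphism $\sigma:K_2(E)\to Y$, such that for all $a\in\Lambda$,
\begin{align*}
\sigma\{1+\pi^2a,b\}&=0&&\text{if $b\in E^\times$,}\\
\sigma\{1+\pi a,b\}&=\iota(\bar a\,d\bar b/\bar b)
&&\text{if $b\in\Lambda^\times$.}
\end{align*}
\end{lemma}

\begin{proof}
If $E$ has characteristic $p$ then $\Lambda=k(t)[[\pi]]$. We take
$Y=E/\pi\Lambda$, $\iota(f\,dt)=f$ and
$$
\sigma\{a,b\}=
\frac{\partial_\pi a\,\partial_tb-\partial_ta\,\partial_\pi b}{ab}.
$$
This is bimultiplicative and vanishes when $a+b=1$, and the two formulas
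are immediate.

If $E$ has characteristic $0$ then we use a theorem of Bloch and Kato
\cite[\S\S4--5]{BK}; see also \cite{Nakamura}. Let $e$ be the valuation
of $p$, and let $\mathrm{Fil}^m\sset K_2(E)/p$ be generated by the
symbols $\{1+\pi^m\Lambda,E^\times\}$. Suppose $p\nmid m$ and
$0<m<ep/(p-1)$. The theorem says that
$\bar a\,d\bar b/\bar b\mapsto\{1+\pi^ma,b\}$ defines an isomorphism
from the absolute differentials of the residue field onto
$\mathrm{Fil}^m/\mathrm{Fil}^{m+1}$. The hypotheses always hold for
$m=1$. Since $k$ is perfect, the module of differentials is $k(t)\,dt$.
So we may take $Y=(K_2(E)/p)/\mathrm{Fil}^2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-rho}]
Let $G_0$ be the simply connected Chevalley group of type $\Phi_0$. We
write $\xt_\beta(a)$ for the generators of its Steinberg group, and
$\htil_\beta(a)$ for the usual lifts of the coroot elements. By
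Matsumoto's theorem \cite{Matsumoto}, $\St(\Phi_0,E)$ is a central
extension of $G_0(E)$ by $K_2(E)$. Push this extension out along
$\sigma$. In the resulting group, let $H'$ be generated by $Y$ and the
$\xt_\beta(\Lambda)$. Define $H$ as the quotient of $H'$ by the normal
closure of the $\xt_\beta(\pi^2\Lambda)$.

Stein \cite[\S2]{Stein} showed the following. If an element of the
normal closure of the $\xt_\beta(\pi^2\Lambda)$ in
$\St(\Phi_0,\Lambda)$ is trivial in $G_0(\Lambda)$, then it is a product
of symbols $\{1+\pi^2a,b\}$ with $a\in\Lambda$ and $b\in\Lambda^\times$.
Since $\sigma$ kills these, $Y$ embeds in the center of $H$. There is
also a natural homomorphism $H\to G_0(\Lambda/\pi^2)$, which kills $Y$.

Define $U^+\to H$ by sending $x_{\beta+m\delta}(a)$ to $\xt_\beta(at^m)$,
and sending $x_\gamma(a)$ to $1$ if $\gamma\notin\Phi_J$. To see that
this is well defined, apply (F2) to the fraction field of $V$, with
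target $\St(\Phi_0,E)$. The relations among roots of $\Phi_J$ become
Steinberg relations. The others become trivial, because a sum of two
positive roots is supported on $J$ only if both are. The map kills
$U^+(\pi^2V)$. So by lemma~\ref{lem-triangular} it descends to a
homomorphism $\rho:\Ubar^+\to H$, which satisfies (a).

For (b) we use the Dennis--Stein identity \cite{DS}. It says that if
$a\in E^\times$, $b\in E$ and $z=(1+ab)^{-1}$, then in $\St(\Phi_0,E)$
$$
\xt_{-\beta}(-bz)\xt_\beta(a)\xt_{-\beta}(b)\xt_\beta(-az)
=\{-a,1+ab\}\,\htil_\beta(1+ab).
$$
Take $a,f\in\Lambda$ and $b=\pi f$. By lemma~\ref{lem-symbol}, the
symbol maps to $\iota(-\bar f\,d\bar a)$. (If $a$ is not a unit then
both are trivial.) So in $H$ we have
\begin{multline}
\label{eq-DS}
\xt_{-\beta}(-\pi f)\,\xt_\beta(a)\,\xt_{-\beta}(\pi f)\,
\xt_\beta(-a+\pi a^2f)\\
=\iota(-\bar f\,d\bar a)\,\htil_\beta(1+\pi af),
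\end{multline}
which is also true for $a=0$. When $\beta=\alpha$, $a\in V[t]$ and
$f\in tV[t]$, the left side is $\rho(y(a,\pi f))$. This proves (b).
\end{proof}

\section{Normal closures}
\label{sec-closures}

\noindent
Theorems \ref{thm-normal} and~\ref{thm-fp} both amount to showing that
some $u_n$ is not a product of conjugates of certain other elements.
The conjugating elements range over $\Gbar$, while $\rho$ is defined only
on $\Ubar^+$. The next three lemmas let us move such a product into
$\Ubar^+$. Let $N$ be the kernel of $\Gbar\to G(V/\pi^2)$, and set
$N^\pm:=N\cap\Ubar^\pm$. By lemma~\ref{lem-deep} we have $u_n\in N^+$.

\begin{lemma}
\label{lem-N}
If $g_+\in\Ubar^+$, $g_-\in\Tbar\Ubar^-$ and $g_+g_-\in N$, then
$g_\pm\in N^\pm$. The groups $N^\pm$ are normal in $\Gbar$.
\end{lemma}

\begin{proof}
The elements $g_+^{-1}$ and $g_-$ act in the same way on
$M\otimes V/\pi^2$. The first adds higher terms to a homogeneous vector,
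while the second scales it and adds lower terms. So both act trivially.
The $\Tbar$ factor of $g_-$ fixes every $v_i$, so it comes from
$T(\pi^2V)$ and is trivial in $\Gbar$. This proves the first claim.

The action on $v_i$ and $f_iv_i$ shows that an element of $N^\pm$ has
trivial $x_{\pm i}(V)$ factor in $\Gbar$. So $N^\pm$ is the intersection
of $N$ with the image of $Q_i^\pm$. It is therefore normalized by $G_i$,
for every $i$.
\end{proof}

\begin{lemma}
\label{lem-commute}
Each $u_n$ commutes with $\Ubar^-$.
\end{lemma}

\begin{proof}
If $j\notin J$, then $-\alpha_j$ has nonnegative inner product with every
positive root of $\Phi_J$. So $u_n$ commutes with $x_{-j}(V)$.

For the nodes of $J$, we show that $u_n$ centralizes every $X_\beta(R)$,
where $R=(V/\pi^2)[t^{\pm1}]$. By \eqref{eq-SL2}, $u_n$ is a word in
$X_{\pm\alpha}(R)$ whose value in $\SL_2(R)$ is trivial. It clearly
centralizes $X_\beta(R)$ if $\alpha\cdot\beta=0$. If
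$\alpha\cdot\beta=-1$, then the groups $X_{\pm\alpha}(R)$ act on
$X_\beta(R)X_{\alpha+\beta}(R)$ through the standard action of
$\SL_2(R)$ on $R^2$. So $u_n$ centralizes this group too. This handles
all $\beta\neq\pm\alpha$. Finally, each of $\pm\alpha$ is a sum of two
such roots, so $X_{\pm\alpha}(R)$ consists of commutators of elements
already treated.
\end{proof}

We call the elements of $\Ubar^+\Tbar\Ubar^-$ {\it generic}. By
lemma~\ref{lem-triangular}, a generic element $g$ factors uniquely as
$g_+g_-$ with $g_+\in\Ubar^+$ and $g_-\in\Tbar\Ubar^-$.

\begin{lemma}
\label{lem-generic}
\leavevmode
\begin{enumerate}
\item[(a)] For every finite subset $\Sigma$ of $\Gbar$ there is
$b\in\Ubar^-$ such that all elements of $b\Sigma$ are generic.
\item[(b)] If $g$ and $g'=g\,x_{\pm i}(a)$ are both generic, then
$g'_+\in g_+x_i(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $G(V)/\Delta(V,\pi V)$ satisfy
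\eqref{eq-add}--\eqref{eq-torus} over $k$. So $\Delta(V,\pi V)$ is the
kernel of $G(V)\to G(k)$. By lemma~\ref{lem-triangular}, this normal
subgroup lies in $U^+TU^-$. Hence an element of $\Gbar$ is generic if
and only if its image in $G(k)$ lies in $B^+B^-$.

(a) In the twin building of $G(k)$, consider the chamber $B^-$ together
with the chambers $gB^-$ for $g\in\Sigma$. Choose a chamber of the
positive half that minimizes the sum of the lengths of its codistances
to these. We claim that it is opposite to all of them.

Recall that the codistance from a given negative chamber takes two
values on each positive panel, and takes the longer one at just one
chamber \cite[\S5.8]{AB}. If the claim fails, then our chamber is this
exceptional one, for one of its panels and one of the given negative
chambers. Since $k$ is infinite, that panel contains a chamber which is
exceptional for none of them. It has a smaller sum, which proves the
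claim. Being opposite to $B^-$, our chamber is $b^{-1}B^+$ for some
$b\in U^-(k)$. Then $bg\in B^+B^-$ for all $g\in\Sigma$, so any lift of
$b$ to $\Ubar^-$ will do.

(b) Since $G_i$ and $T$ normalize $Q_i^-$, we may write
$g'=g_+g_ig''$, with $g_i$ in the image of $G_i$ and
$g''\in\Tbar\Ubar^-$. Represent $g_i$ by a matrix in $\SL_2(V)$. If its
lower right entry were not a unit, then the image of $g'$ in $G(k)$
would lie in $B^+s_i(1)B^-$. This is disjoint from $B^+B^-$. So the
entry is a unit, and $g_i\in x_i(V)\Tbar x_{-i}(V)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-normal}]
For a proper subset $D$ of $\{2,3,\dots\}$, let $N_D$ be the normal
closure in $\Gbar$ of the $u_n$ with $n\in D$. We claim that
$u_m\notin N_D$ if $m\notin D$.

Otherwise $u_m$ is a product of elements $gu_n^{\pm1}g^{-1}$ with
$n\in D$. By lemma~\ref{lem-commute}, conjugating this equation by an
element of $\Ubar^-$ does not change $u_m$. So by
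lemma~\ref{lem-generic}(a) we may suppose that all the $g$'s are generic.
By lemma~\ref{lem-commute} again, we may discard their $\Ubar^-$ factors.
Thus $u_m$ is a product of $\Ubar^+$-conjugates of elements
$\tau u_n^{\pm1}\tau^{-1}$, with $\tau\in\Tbar$ and $n\in D$.

Conjugation by $\tau$ sends $X_{\pm\alpha}(f(t))$ to
$X_{\pm\alpha}(\mu^{\pm1}f(\lambda t))$, for some
$\lambda,\mu\in V^\times$. So theorem~\ref{thm-rho}(b) gives
$$
\rho(\tau u_n\tau^{-1})=\iota(-\bar\lambda^nt^{n-1}dt),
$$
which is central in $H$. It follows that $t^{m-1}$ is a $k$-linear
combination of the $t^{n-1}$ with $n\in D$. This is absurd, and the
claim is proved.

Now take the preimages in $\Gamma$ of the groups $N_D$. They contain
$\Delta(\p^2)$. They lie in $\Gamma(\p^2)$, because $N_D\sset N$ and
$\OO/\p^2$ embeds in $V/\pi^2$. By the claim and
\eqref{eq-every-level}, they are distinct and none contains a
$\Gamma(\fr)$.
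\end{proof}

For theorem~\ref{thm-fp} we need to know that short relations account
for only finitely many of the $u_n$. We say that an element of
$\Ubar^+$ has {\it length}${}\leq\ell$ if it is a product of at most
$\ell$ elements $x_i(a)$, with $i\in I$ and $a\in V$.

\begin{lemma}
\label{lem-bounded}
Fix $\ell$. For all sufficiently large $n$, the element $u_n$ is not a
product of $\Ubar^+$-conjugates of elements of $N^+$ of
length${}\leq\ell$.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm-fp}, given
lemma~\ref{lem-bounded}]
If $\q$ is squarefree, then $G(\OO/\q)$ is a finite product of simply
laced Kac--Moody groups over finite fields. Each of these is the amalgam
of its finite subgroups attached to the nodes and pairs of nodes of $A$
\cite{AM}. So the product is finitely presented.

Now suppose that $\q\sset\p^2$ and that $G(\OO/\q)$ is finitely
presented. The group $\Gamma/\Delta(\q)$ is generated by the finitely
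many $x_{\pm i}(a)$ with $a\in\OO/\q$. So $\Gamma(\q)/\Delta(\q)$ is the
normal closure of finitely many words in these generators, say of
length${}\leq\ell$. Passing to $\Gbar$ and using
\eqref{eq-every-level}, we can write every $u_n$ as a product of
elements $grg^{-1}$. Here each $r\in N$ is a word of length${}\leq\ell$
in the $x_{\pm i}(V)$.

Fix $n$. By lemmas \ref{lem-commute} and~\ref{lem-generic}(a), we may
suppose that $gr'$ is generic for each factor $grg^{-1}$ and each initial
segment $r'$ of $r$, including the empty one. By
lemma~\ref{lem-generic}(b), $(gr)_+=g_+w$ for some $w\in\Ubar^+$ of
length${}\leq\ell$. Therefore
$$
g_+^{-1}(grg^{-1})g_+=w\cdot(gr)_-g_-^{-1}.
$$
The left side lies in $N$. So lemma~\ref{lem-N} shows that $w\in N^+$,
and that $grg^{-1}\equiv g_+wg_+^{-1}$ modulo the normal subgroup $N^-$.
Hence $u_n$ is congruent modulo $N^-$ to the product of the elements
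$g_+wg_+^{-1}$. Both lie in $\Ubar^+$, which meets $N^-$ trivially, so
they are equal. For large $n$ this contradicts lemma~\ref{lem-bounded}.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem-bounded}]
Let $H_d$ be the subgroup of $H$ generated by the elements
$$
\xt_\beta(\pi f),\qquad\htil_\beta(1+\pi f),\qquad\iota(\bar f\,dt),
$$
where $\beta\in\Phi_0$ and $f\in V[t]$ has degree${}\leq d$. We will
prove three claims.
\begin{enumerate}
\item[(i)] $H_d\cap Y$ consists of the $\iota(\bar f\,dt)$ with
$\deg f\leq d$.
\item[(ii)] There is a $d$ such that $\rho(w)\in H_d$ for all $w\in N^+$
of length${}\leq\ell$.
\item[(iii)] For such $w$, the element $\rho(w)$ is central in $H$.
\end{enumerate}
By (ii) and (iii), $\rho$ sends any product as in the lemma into $H_d$.
By (i), $\rho(u_n)\notin H_d$ when $n>d+1$. So the claims imply the
lemma.

(i) Taking $a=1$ and $f\in\pi\Lambda$ in \eqref{eq-DS} shows that
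$\htil_\beta(1+\pi^2\Lambda)$ is trivial in $H$. By
lemma~\ref{lem-symbol}, so are all symbols $\{a,\pm b\}$ with
$a,b\in1+\pi\Lambda$. The standard relations among the $\htil_\beta$
\cite[\S6]{Steinberg} therefore show that the $\htil_\beta(1+\pi f)$
commute, and depend additively on $\beta$ and on $\bar f$. They also
commute with the $\xt_\gamma(\pi\Lambda)$. The latter commute with each
other, by the Steinberg relations and the case $a\in\pi\Lambda$ of
\eqref{eq-DS}. So every element of $H_d$ has the form
\begin{equation}
\label{eq-form}
\iota(\bar f\,dt)\prod_{\beta\in\Phi_0}\xt_\beta(\pi f_\beta)
\prod_{\text{$\beta$ simple}}\htil_\beta(1+\pi g_\beta),
\end{equation}
with all the polynomials of degree${}\leq d$. Its image in
$G_0(\Lambda/\pi^2)$ is $1+\pi\xi$, where
$\xi=\sum\bar f_\beta e_\beta+\sum\bar g_\beta\beta^\vee$ lies in the Lie
algebra of $G_0$ over $k[t]$. Since $G_0$ is simply connected, $\xi$
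vanishes only if all the $\bar f_\beta$ and $\bar g_\beta$ do. This
proves (i).

(ii) If $a\in V[t]$ has degree${}\leq m$, then conjugation by
$\xt_\beta(a)$ sends $H_d$ into $H_{d+2m}$. For the generators
$\xt_{-\beta}(\pi f)$ this follows from \eqref{eq-DS}. For the others it
follows from the Steinberg relations and the action of the
$\htil_\gamma$ on root groups.

Suppose (ii) fails. Then there are $w_1,w_2,\ldots\in N^+$ with
$\rho(w_\nu)\notin H_\nu$, all of the form
$x_{i_1}(a_1)\cdots x_{i_\ell}(a_\ell)$ for the same nodes
$i_1,\dots,i_\ell$. Their parameters define a word $w^*$ over a
nonprincipal ultrapower $V^*$ of $V$. The ring $k^*:=V^*/\pi$ is a field.
The word $w^*$ acts trivially on $M\otimes k^*$, because its matrix
entries are fixed integer polynomials in the parameters.

Now apply (F2) to $k^*$. In the free group on the symbols $x_\gamma(a)$,
with $\gamma>0$ and $a\in V^*$, the word $w^*$ is a product of conjugates
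of relators \eqref{eq-add}, \eqref{eq-comm}, elements $x_\gamma(\pi a)$,
and their inverses. This identity amounts to finitely many equations
among finitely many parameters. So for infinitely many $\nu$ there is an
identity for $w_\nu$ over $V$ of the same shape, with the same roots in
the same places. Applying $\rho$ kills the relators. By the estimate on
conjugation, what remains lies in $H_d$ for a $d$ depending only on the
shape. Taking $\nu\geq d$ gives a contradiction.

(iii) Write $\rho(w)$ in the form \eqref{eq-form}, with $\xi$ as above.
The loop algebra $\g_0[t^{\pm1}]$ is the quotient of $\g_J+\n^+$ by the
center of $\g_J$ and the root spaces not supported on $J$. After
extending scalars to the fraction field of $V$, the group $U^+$ acts on
this quotient. It does so through the map $U^+\to G_0(V[t])$ that
underlies $\rho$. Now $w$ fixes each $e_\beta$, $\beta\in\Phi_0$, modulo
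$\pi^2$. Comparing the coefficients of real root vectors shows that
$[\xi,e_\beta]$ has no $e_\gamma$ component, for any
$\beta,\gamma\in\Phi_0$.

If some $\bar f_\gamma$ were nonzero, we could choose $\beta$ with
$\beta\cdot\gamma=-1$, and $[\xi,e_\beta]$ would have a nonzero
$e_{\beta+\gamma}$ component. So $\xi$ lies in the Cartan subalgebra.
Then $[\xi,e_\beta]=\beta(\xi)e_\beta$, which forces $\beta(\xi)=0$ for
all $\beta$. Conjugation by $\rho(w)$ multiplies the parameter of
$\xt_\beta$ by $1+\pi\beta(\xi)$ modulo $\pi^2$. So $\rho(w)$ commutes
with every generator of $H$.
\end{proof}

\begin{remark}
The proof of lemma~\ref{lem-deep} works for every integrable module with
a $\UU_\Z$-stable graded lattice. So our elements remain congruent to
the identity however many such modules are added to $M$. In particular,
one cannot restore the congruence subgroup property by using more
representations to define the groups $\Gamma(\q)$.
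\end{remark}

\end{document}
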